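\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}\newcommand{\BG}{\mathbb G}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\bs}{\backslash}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ad}{ad}
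\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\gdim}{\underline{gd}}

\begin{document}

\title[Geometric dimension of lattices]{Geometric dimension of lattices in simple Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aramayona, Degrijse, Mart\'inez-P\'erez and Souto that a lattice in a classical simple Lie group has a cocompact classifying space for proper actions whose dimension is its virtual cohomological dimension. The argument treats all irreducible symmetric spaces of non-compact type at once. It uses neither their classification nor Bredon cohomology.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a discrete group. A \emph{model for $\underline E\Gamma$} is a $\Gamma$-CW-complex with finite stabilizers in which each finite subgroup has a contractible fixed point set. Models are unique up to equivariant homotopy equivalence, and the least dimension of one is the \emph{proper geometric dimension} $\gdim(\Gamma)$; see \cite{Luck-survey}. We call a $\Gamma$-CW-complex $X$ \emph{cocompact} if it has finitely many orbits of cells. Its \emph{singular set} $X_\sing$ is the subcomplex of points with non-trivial stabilizer.

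Suppose that $\Gamma$ has a torsion-free subgroup of finite index. The cohomological dimension of that subgroup is the \emph{virtual cohomological dimension} $\vcd(\Gamma)$. The subgroup acts freely on every model, so
$$\vcd(\Gamma)\le\gdim(\Gamma).$$
Equality can fail \cite{LN}, even for groups with a cocompact model \cite{LP}. Aramayona, Degrijse, Mart\'inez-P\'erez and Souto \cite{ADMS} showed that it holds for lattices in the classical simple Lie groups
\begin{gather*}
\SL(n,\BC),\ \SO(n,\BC),\ \Sp(2n,\BC),\ \SL(n,\BR),\ \SL(n,\BH),\\
\SO(p,q),\ \SU(p,q),\ \Sp(p,q),\ \Sp(2n,\BR),\ \SO^*(2n).
\end{gather*}
We allow all parameters that give a non-compact group with simple Lie algebra. We also allow $\SO(2,2)$ and $\SO^*(4)$, which are not simple but are on the list in \cite{ADMS}. Our purpose is to give a new proof of their result.

\begin{mthm}[\cite{ADMS}]
Every lattice $\Gamma$ in a classical simple Lie group has a cocompact model for $\underline E\Gamma$ of dimension $\vcd(\Gamma)$. In particular $\gdim(\Gamma)=\vcd(\Gamma)$.
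\end{mthm}

The symmetric space of the Lie group is itself a model, so it is equivariantly homotopy equivalent to this cocompact complex. Thus the statement above includes \cite[Corollary 1.1]{ADMS}. We will derive it from the following one, which also covers the exceptional groups.

\begin{thm}\label{thm:irreducible}
Let $S$ be an irreducible symmetric space of non-compact type. Every lattice $\Gamma\subset\Isom(S)$ has a cocompact model for $\underline E\Gamma$ of dimension $\vcd(\Gamma)$.
\end{thm}

Theorem \ref{thm:irreducible} is due to Lacoste \cite{Lacoste}, who proves it for reducible $S$ as well; our contribution is the proof. The argument of \cite{ADMS} passes to Bredon cohomology by means of \cite{LM,DMP} and computes centralizers in each of the ten families. It then needs separate constructions of flats for $\SL(n,\BR)$ and $\SO(p,q)$, and a further argument for $\SL(3,\BR)$. Lacoste builds on that work and on Berger's classification of involutions.

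Here is our strategy. As in \cite{ADMS}, the starting point is that the singular set is small. We show that it has dimension at most $\vcd(\Gamma)$ in higher rank, and that its cells of dimension exactly $\vcd(\Gamma)$ can be collapsed away, starting from infinity. The Eilenberg--Ganea construction then takes care of the free cells.

Section \ref{sec:prelim} collects standard facts about symmetric spaces and lattices. Section \ref{sec:tools} contains the two topological steps. The first adapts Whitehead's method of finding a spine in an open manifold \cite{Whitehead}. The second is the argument of Eilenberg--Ganea and Wall \cite{EG,Wall}, carried out relative to the singular set; for earlier equivariant versions see \cite{CK,Luck-type}. Section \ref{sec:fixed} proves three lemmas on fixed point sets, which replace the case analysis. The inequality in the first is a special case of a theorem of Berndt and Olmos \cite{BO} (see \cite{BO2} for the case of equality), and we prove it directly by counting weights. The other two develop ideas that appear in special cases in \cite[Sections 7 and 8]{ADMS}: examining the product of two involutions, and exploiting a centralizer that is not cocompact. Section \ref{sec:proof} completes the proof.

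\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a symmetric space of non-compact type, $d$ is its dimension, $\ell$ is its rank, and $\fg$ is the Lie algebra of $\Isom(S)$.

\subsection{Symmetric spaces}
The facts in this subsection can be found in \cite{Helgason,Eberlein}. The group $\Isom(S)$ acts faithfully on $\fg$, and $\fg$ is simple if and only if $S$ is irreducible. A point $x\in S$ determines a Cartan involution $\theta$ of $\fg$, whose $(-1)$-eigenspace $\fp$ is identified with $T_xS$. It also determines a scalar product on $\fg$ for which $\ad u$ is symmetric for all $u\in\fp$. Isometries fixing $x$ preserve this scalar product and commute with $\theta$.

A finite group $H$ of isometries fixes some point $x$, and its fixed point set is $S^H=\exp_x(\fp^H)$. This is a totally geodesic submanifold diffeomorphic to a Euclidean space. In particular, two nested fixed point sets of the same dimension are equal.

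The maximal flats through $x$ correspond to the maximal abelian subspaces $\fa\subset\fp$, all of which have dimension $\ell$. The root spaces $\fg_\alpha$ of $\fa$ satisfy $\theta\fg_\alpha=\fg_{-\alpha}$. The orthogonal complement of $\fa$ in $\fp$ is spanned by the vectors $u-\theta u$ with $u$ in a root space, so $d-\ell=\sum_{\alpha>0}\dim\fg_\alpha$. If $S$ is irreducible and $\ell\ge2$, then there are two distinct simple roots $\alpha,\beta$ that are not orthogonal. For these,
\begin{equation}\label{eq:roots}
0\ne[\fg_\alpha,\fg_\beta]\subset\fg_{\alpha+\beta},\qquad\text{and hence}\qquad d-\ell\ge3.
\end{equation}

\subsection{Lattices and cocompact models}
Lattices in $\Isom(S)$, or in a classical group, are finitely generated and linear. They are therefore virtually torsion-free by Selberg's lemma. If $S$ is irreducible, then so is every lattice in $\Isom(S)$.

Let $\Gamma\subset\Isom(S)$ be a non-uniform irreducible lattice. If $\ell=1$, put $r=1$. If $\ell\ge2$, then Margulis's arithmeticity theorem \cite{Margulis} gives a connected adjoint $\BQ$-group $\BG$ with $\BG_\BR^0=\Isom(S)^0$ such that $\Gamma$ is commensurable with $\BG_\BZ$. In that case put $r=\rank_\BQ\BG$, so that $1\le r\le\ell$. Note that $\Gamma$ acts on $\BG$ by automorphisms defined over $\BQ$, because it normalizes a finite index subgroup of $\BG_\BZ$, and such a subgroup is Zariski dense.

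\begin{thm}[Borel--Serre; thick-thin decomposition]\label{thm:BS}
Let $\Gamma\subset\Isom(S)$ be a non-uniform irreducible lattice. Then $\vcd(\Gamma)=d-r$. Moreover, $S$ contains a smooth $\Gamma$-invariant submanifold with boundary $X$ such that $\Gamma\bs X$ is compact and $S$ is obtained from $X$, equivariantly, by attaching a collar $\partial X\times[0,\infty)$.
\end{thm}

For $\ell=1$, the manifold $X$ is the complement of an invariant family of disjoint horoballs \cite{BGS}. For $\ell\ge2$, it is the Borel--Serre bordification with an invariant collar of the boundary removed; see \cite[\S\S9 and 11]{BS} and also \cite{Ji}.

Choose a torsion-free normal subgroup $\Gamma_0\subset\Gamma$ of finite index. Smooth actions of finite groups can be triangulated \cite{Illman}. Applying this to the action of $\Gamma/\Gamma_0$ on $\Gamma_0\bs X$ and extending over the collar, we get a $\Gamma$-invariant triangulation of $S$ in which $X$ is a subcomplex. After subdividing, the stabilizer $\Gamma_\sigma$ of each simplex $\sigma$ fixes $\sigma$ pointwise. We fix such a triangulation. Then $S$ is a model for $\underline E\Gamma$, and its equivariant deformation retract $X$ is a cocompact model. For a uniform lattice, $S$ is triangulated in the same way and is itself a cocompact model, of dimension $d=\vcd(\Gamma)$.

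\subsection{Rational flats}
Suppose that $r=\ell\ge2$. Then every maximal $\BQ$-split torus of $\BG$ determines a maximal flat of $S$, and every minimal parabolic $\BQ$-subgroup determines a Weyl chamber in the sphere at infinity. We call these flats and chambers \emph{rational}. They are permuted by $\Gamma$ and have two standard properties.
\begin{itemize}
\item[(R1)] Any two rational chambers lie in the boundary of a common rational flat.
\item[(R2)] The projection of a rational flat to $\Gamma\bs S$ is a proper map.
\end{itemize}
Property (R1) says that two minimal parabolic $\BQ$-subgroups share a maximal $\BQ$-split torus \cite[4.18]{BT}. Property (R2) follows from the easy direction of Mahler's criterion: a divergent sequence in the torus has a subsequence that contracts some non-zero rational root vector to $0$.

\section{Topological tools}\label{sec:tools}

Our first tool removes top-dimensional simplices. Call a subset of $S$ \emph{unbounded modulo $\Gamma$} if its image in $\Gamma\bs S$ is not relatively compact.

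\begin{prop}\label{prop:collapse}
Let $\Gamma\subset\Isom(S)$ be a non-uniform irreducible lattice, let $\Sigma$ be either $S$ or $S_\sing$, and let $n\ge\dim\Sigma$. Assume that the following hold for every finite subgroup $H\subset\Gamma$ with $S^H\subset\Sigma$ and $\dim S^H=n$.
\begin{enumerate}
\item The set $S^H$ is unbounded modulo $\Gamma$.
\item If $L\supset H$ is a finite subgroup of $\Gamma$ and $S^L$ is a hypersurface in $S^H$, then some element of $L$ preserves $S^H$ and exchanges the two sides of $S^L$.
\end{enumerate}
Then every cocompact invariant subcomplex $Y\subset\Sigma$ deformation retracts equivariantly onto a subcomplex of dimension less than $n$.
\end{prop}

\begin{proof}
We use induction on the number of orbits of $n$-simplices in $Y$. Suppose that $Y$ has an $n$-simplex, and let $H$ be its stabilizer. Then $M=S^H$ contains this simplex and lies in $\Sigma$, so it is a connected triangulated $n$-manifold. By (1), it is not contained in $Y$. Hence $M$ has two $n$-simplices $\sigma\subset Y$ and $\sigma'\not\subset Y$ that share an $(n-1)$-face $\tau$.

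Put $L=\Gamma_\tau$. Then $H\subset L$ and $\tau\subset S^L\subset M$. If $S^L$ were a hypersurface in $M$, the element provided by (2) would map $\sigma$ to $\sigma'$, contradicting the invariance of $Y$. Thus $S^L=M$, and in particular $\Gamma_\tau=\Gamma_\sigma$.

Let $\rho$ be any $n$-simplex of $Y$ containing $\tau$. Then $\Gamma_\rho\subset L$, so $M\subset S^{\Gamma_\rho}\subset\Sigma$. Comparing dimensions gives $S^{\Gamma_\rho}=M$. Thus $\rho$ lies in $M$, and therefore $\rho=\sigma$.

We have shown that $\tau$ is a free face of $\sigma$ in $Y$, with the same stabilizer as $\sigma$. It follows that each $\gamma\sigma$ has exactly one face in the orbit of $\tau$, namely $\gamma\tau$. We can therefore collapse every $\gamma\sigma$ from $\gamma\tau$, simultaneously and equivariantly. This removes one orbit of $n$-simplices.
\end{proof}

\begin{cor}\label{cor:rank1}
Let $\Gamma\subset\Isom(S)$ be a lattice that is uniform, or irreducible with $r=1$. Then there is a cocompact model for $\underline E\Gamma$ of dimension $\vcd(\Gamma)$.
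\end{cor}

\begin{proof}
In the uniform case take $S$. Otherwise $\vcd(\Gamma)=d-1$, and we apply Proposition \ref{prop:collapse} with $\Sigma=S$, $n=d$ and $Y=X$. Only $H=1$ occurs. Condition (1) holds because $\Gamma$ is non-uniform. Condition (2) holds because a non-trivial isometry fixing a hypersurface pointwise is the reflection in it.
\end{proof}

The second tool shows that, from dimension three on, it is enough to collapse the singular set.

\begin{prop}\label{prop:EG}
Let $\Gamma$ be a virtually torsion-free group, $X$ a cocompact model for $\underline E\Gamma$, and $n\ge\max\{3,\vcd(\Gamma)\}$. If $X_\sing$ deformation retracts equivariantly onto a subcomplex $Z$ of dimension less than $n$, then there is a cocompact model of dimension at most $n$.
\end{prop}

\begin{proof}
Let $f:X_\sing\to Z$ be a cellular equivariant homotopy equivalence. By the gluing lemma, $X\cup_fZ$ is again a cocompact model, and its singular set is $Z$. So we may assume that $X_\sing$ lies in the $(n-1)$-skeleton $Y$ of $X$.

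Let $C_*$ be the cellular chain complex of $X$, and put $C^*=\Hom_\Gamma(C_*,\BZ\Gamma)$. For $i\ge n$, the $\BZ\Gamma$-modules $C_i$ and $C^i$ are finitely generated and free. If $\Gamma_0\subset\Gamma$ is torsion-free of finite index, then $\BZ\Gamma$ is coinduced from $\BZ\Gamma_0$, so $C^*\cong\Hom_{\Gamma_0}(C_*,\BZ\Gamma_0)$. The cohomology of $C^*$ is thus $H^*(\Gamma_0;\BZ\Gamma_0)$, which vanishes above degree $n$. Writing $K$ for the module of $n$-cocycles, we get a finite exact sequence
$$0\to K\to C^n\to C^{n+1}\to\cdots\to0.$$
It splits because these $C^i$ are free, so $K$ is finitely generated and stably free. Dualizing the split sequence, we see that the same is true of
$$\Hom_\Gamma(K,\BZ\Gamma)\cong C_n/\partial C_{n+1}\cong H_{n-1}(Y).$$

Attach finitely many free orbits of $(n-1)$-cells to $Y$, each cell by a constant map, so that $H_{n-1}$ becomes a finitely generated free module. The resulting complex is $(n-2)$-connected and $n\ge3$, so $H_{n-1}=\pi_{n-1}$ by the Hurewicz theorem. Now attach one free orbit of $n$-cells along each element of a basis. We obtain a cocompact complex of dimension at most $n$ that is simply connected and acyclic, hence contractible. Non-trivial subgroups have the same fixed point sets in it as in $X$, so it is a model for $\underline E\Gamma$.
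\end{proof}

\section{Fixed point sets}\label{sec:fixed}

In this section $S$ is irreducible of rank $\ell\ge2$. We first bound the dimension of the singular set, and then verify the two conditions of Proposition \ref{prop:collapse}.

\begin{lem}\label{lem:codim}
Let $A\ne1$ be an isometry of $S$ of finite order. Then $\codim S^A\ge\ell$. If equality holds, then $A^2=1$.
\end{lem}

\begin{proof}
Take a base point in $S^A$. Write $\fg=\fh\oplus\fq$, where $\fh$ is the kernel and $\fq\neq0$ is the image of $A-1$. Both summands are invariant under $\theta$ and under $\ad\fh$. The kernel of the action of $\fh$ on $\fq$ is normalized by $\fh$ and centralized by $\fq$, so it is a proper ideal of $\fg$. As $\fg$ is simple, $\fh$ acts faithfully on $\fq$.

Let $\fb$ be a maximal abelian subspace of $\fh\cap\fp$, let $s=\dim\fb$, and let $\fq=\bigoplus_\lambda\fq_\lambda$ be the decomposition into weight spaces of $\fb$. The normal space of $S^A$ is $\fq\cap\fp$. Since $\theta$ exchanges $\fq_\lambda$ and $\fq_{-\lambda}$, we have
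\begin{equation}\label{eq:count}
\codim S^A=\dim(\fq_0\cap\fp)+\sum_{\{\lambda,-\lambda\},\ \lambda\ne0}\dim\fq_\lambda.
\end{equation}
The centralizer of $\fb$ in $\fp$ is $\fb\oplus(\fq_0\cap\fp)$, and it contains a maximal abelian subspace of $\fp$. Hence the first term is at least $\ell-s$. By faithfulness the weights span $\fb^*$, so the sum is at least $s$. This proves the inequality.

Suppose that equality holds. Then $s\ge1$, because $\dim S^A=d-\ell>0$. Moreover, the first term in \eqref{eq:count} equals $\ell-s$, and each weight space $\fq_\lambda$ with $\lambda\ne0$ is a line. As $A$ fixes $\fb$ pointwise, it preserves these lines and acts on each by $\pm1$. So $A^2$ is the identity on them and on $\fh$, which gives $\codim S^{A^2}\le\ell-s<\ell$. By the first part, $A^2=1$.
\end{proof}

\begin{lem}\label{lem:mirror}
Let $L$ be a finite group of isometries of $S$, and let $A\in L$ satisfy $\codim S^A=\ell$. If $S^L$ is a hypersurface in $S^A$, then some element of $L$ preserves $S^A$ and exchanges the two sides of $S^L$.
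\end{lem}

\begin{proof}
Let $N$ be the normal space of $S^L$ in $S$ at some point, and let $e\in N$ be a unit vector tangent to $S^A$. It suffices to find an element of $L$ that sends $e$ to $-e$. Since $e$ is not tangent to $S^L$, some $B\in L$ moves $e$. We may assume that $Be\ne-e$.

By Lemma \ref{lem:codim}, $A$ is an involution, so $-A$ acts on $N$ as the reflection in $e^\perp$. Put $A'=BAB^{-1}$; then $-A'$ acts on $N$ as the reflection in $(Be)^\perp$. Thus $AA'$ is a non-trivial rotation of the plane spanned by $e$ and $Be$, through twice the angle between these vectors, and $\codim S^{AA'}=2\le\ell$. By Lemma \ref{lem:codim} again, $AA'$ is an involution. Hence $e\perp Be$, and so $A'e=-e$.
\end{proof}

\begin{lem}\label{lem:unbounded}
Let $\Gamma\subset\Isom(S)$ be a non-uniform lattice with $r=\ell$, and let $A\in\Gamma$ be an element of finite order with $\codim S^A=\ell$. Then $S^A$ is unbounded modulo $\Gamma$.
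\end{lem}

\begin{proof}
Suppose that it is not. Take a rational chamber $C$ and, using (R1), a rational flat $F$ whose boundary contains $C$ and $AC$. We regard $F$ as a Euclidean vector space and its points at infinity as unit vectors.

Let $\xi\in C$, and let $\eta\in AC$ be its image under $A$. The rays $t\mapsto A(t\xi)$ and $t\mapsto t\eta$ are asymptotic. By convexity of the metric, the point $t(\xi+\eta)/2\in F$ therefore stays at bounded distance from the midpoint of $t\xi$ and $A(t\xi)$ as $t\to\infty$. That midpoint lies in $S^A$, since $A^2=1$ by Lemma \ref{lem:codim}. So the points $t(\xi+\eta)/2$ are bounded modulo $\Gamma$, and (R2) forces $\eta=-\xi$.

Thus $A$ exchanges the opposite chambers $C$ and $-C$. It preserves $F$, which is the only maximal flat having both in its boundary. The linear part of $A|_F$ is $-1$ on an open cone, so $A|_F$ is the reflection in a point $x\in F$.

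Take $x$ as base point and put $\fa=T_xF$. Since $A=-1$ on $\fa$, we have $A\fg_\alpha=\fg_{-\alpha}$ for every root $\alpha$. Since $\codim S^A=\dim\fa$, the map $A$ is the identity on the orthogonal complement of $\fa$ in $\fp$. So $A(u-\theta u)=u-\theta u$ for $u\in\fg_\alpha$. Comparing components in $\fg_{-\alpha}$, we find that $Au=-\theta u$ for every root vector $u$. By \eqref{eq:roots} there are root vectors $u,w$ such that $[u,w]$ is a non-zero root vector. Then
$$-\theta[u,w]=A[u,w]=[-\theta u,-\theta w]=\theta[u,w],$$
which is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:irreducible}]
By Corollary \ref{cor:rank1} we may assume that $\Gamma$ is non-uniform and that $2\le r\le\ell$. Let $X\subset S$ be the cocompact model given by Theorem \ref{thm:BS}, and put $n=\vcd(\Gamma)=d-r$. By \eqref{eq:roots} and Lemma \ref{lem:codim},
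$$n\ge d-\ell\ge3\qquad\text{and}\qquad\dim S_\sing\le d-\ell\le n.$$
We check the conditions of Proposition \ref{prop:collapse} for $\Sigma=S_\sing$. Let $H\ne1$ be a finite subgroup of $\Gamma$ with $\dim S^H=n$, and choose $1\neq A\in H$. Then $r=\ell$, and $S^H=S^A$ has codimension $\ell$. Condition (1) is now Lemma \ref{lem:unbounded}, and condition (2) is Lemma \ref{lem:mirror}.

Hence $X_\sing$ deformation retracts equivariantly onto a subcomplex of dimension less than $n$. Proposition \ref{prop:EG} yields a cocompact model of dimension at most $n$, and no model has dimension less than $\vcd(\Gamma)=n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\Gamma$ be a lattice in a classical group $G$ with symmetric space $S$. The homomorphism $G\to\Isom(S)$ has compact kernel, and its image has finite index. It therefore maps $\Gamma$, with finite kernel, onto a lattice $\bar\Gamma$. We have $\vcd(\Gamma)=\vcd(\bar\Gamma)$, and a cocompact model for $\underline E\bar\Gamma$ is also one for $\underline E\Gamma$. Unless $G=\SO(2,2)$, the space $S$ is irreducible and Theorem \ref{thm:irreducible} applies. This includes $G=\SO^*(4)$, for which $S$ is the hyperbolic plane.

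Finally, let $G=\SO(2,2)$. Then $S$ is a product of two hyperbolic planes. The group $G$ does not exchange the factors, because it lies in the connected group $\SO(4,\BC)$. If $\bar\Gamma$ is irreducible, then it is uniform or has $r=1$: indeed, $r=2$ would make $\BG$ split, hence equal to $\PGL_2\times\PGL_2$ over $\BQ$, and $\bar\Gamma$ would be reducible. So Corollary \ref{cor:rank1} applies.

If $\bar\Gamma$ is reducible, then it has finite index in the product $\Gamma_1\times\Gamma_2$ of its two projections, which are lattices in the isometry group of the hyperbolic plane. The product of the models for $\Gamma_1$ and $\Gamma_2$ given by Corollary \ref{cor:rank1} is a cocompact model for $\underline E\bar\Gamma$ of dimension $\vcd(\Gamma_1)+\vcd(\Gamma_2)$. Each $\Gamma_i$ is virtually a free group or a closed orientable surface group, so by the K\"unneth formula this sum equals $\vcd(\bar\Gamma)$.
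\end{proof}

\end{document}
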